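# Solution of the effective bid process of Minority Games with real market histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating functional theory of the on-line Minority Game with real histories ends in an effective bid process that still moves among all $2^M=\alpha N$ histories. So far it has been evaluated only in stationary states, by means of an ansatz and an expansion. We take the limit $N\to\infty$ in this process. The times at which a typical history occurs converge to the unique point process of unit intensity that is the sum of two independent copies of itself, each thinned by the signs of its own bids. This gives dynamical equations in which $N$ no longer appears, at finite learning rate and without any stationarity assumption. The limit is proved for order parameter kernels on an arbitrary time mesh, which is then sent to zero. We obtain an exact relation for the pair correlation of histories and the initial slope of the volatility, and we show that histories repel their own recurrence when learning is fast.

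## 1. Introduction

In the Minority Game (MG) [1], $N$ agents try repeatedly to be on the minority side of a market, using the signs of the last $M$ overall bids as information. If this history is replaced by random bits [2], both the statics [3] and the on-line dynamics [4] can be solved. With real histories, the string seen by the agents walks on the de Bruijn graph of binary words, and the bids that steer the walk react to its past. Challet and Marsili [5] described this by a diffusion with fixed biases and a fitted distribution of history frequencies. Simulations indicate that memory matters in the symmetric phase as well [6].

Coolen [7, 8] derived dynamical equations for real histories by generating functional analysis. They involve an effective agent and an effective overall bid. The bid process still has $\alpha N$ histories, and the limit $N\to\infty$ is left inside the kernels that it must supply. In [7], and in the extension [9], this limit is evaluated for real histories only in ergodic stationary states, on the assumption that histories decorrelate in far fewer than $N$ steps. The treatment in [7] then needs an expansion in the width of the frequency distribution and several further approximations. We know of no later work that removes these restrictions.

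Here we take the equations of [7] as given and solve the bid process. The answer is a recursive distributional equation, in the sense of [10], for a point process. Scalar equations of this type describe stationary random walks on sparse random digraphs [11]. Our graph is not random and our walk changes its environment, so a different proof is needed.

Sections 2–4 state and prove the limit theorem. Section 5 assembles the closed theory, and section 6 derives consequences for the statistics of histories.

## 2. Definitions

### 2.1. The two effective processes

We consider the game with two strategies per agent, $p=2^M=\alpha N$ histories, learning rate $\eta$ and strictly real histories ($\zeta=0$ in [7]). An agent with valuation difference $q$ makes the average choice $\sigma[q]\in(-1,1)$. Step $\ell$ has time $t=\ell/p\in[0,T)$. The time variable of [7] is $\eta t/2$.

The result of [7, section 4.2], with its two kernels integrated over time, is as follows. The effective agent obeys

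$$q(t)=q(0)+\theta(t)-\frac{\alpha\eta}{2}\int_0^t \mathcal R(t,s)\,\sigma[q(s)]\,ds+\eta\sqrt{\alpha/2}\;\xi(t).\tag{1}$$

Here $\xi$ is centred Gaussian with covariance $U(t,s)$. The order parameters are $C(t,s)=\langle\sigma[q(t)]\sigma[q(s)]\rangle$ and the response $G(t,s)$ of $\langle\sigma[q(t)]\rangle$ to a step in $\theta$ at time $s$. The effective bid obeys

$$A(\ell)=A_e(\ell)+\phi_{\lambda(\ell)}(t)+\sqrt{v(t)}\,w_\ell-\sum_{\ell'<\ell}K(t,t')\,\delta_{\lambda(\ell),\lambda(\ell')}A(\ell'),\tag{2}$$

where $\lambda(\ell)$ is the word formed by the signs of the previous $M$ bids, $K=\eta G/2$ and $v(t)=\frac12[1-C(t,t)]$. The $\phi_\lambda$ are independent centred Gaussian processes with covariance $\frac12[1+C(t,s)]$. The $w_\ell$ are independent standard Gaussians, which account for the jump of the correlation to 1 at equal steps.

Let $u_\lambda(t)$ be the sum of the bids made at history $\lambda$ up to time $t$. The kernels in (1) are the $N\to\infty$ limits, at $A_e=0$, of

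$$U(t,s)=\frac1p\sum_\lambda\langle u_\lambda(t)u_\lambda(s)\rangle,\qquad \int\mathcal R(t,s)f(s)\,ds=\frac1p\sum_\ell f(\ell/p)\frac{\partial\langle u_{\lambda(\ell)}(t)\rangle}{\partial A_e(\ell)},\tag{3}$$

for continuous test functions $f$.

### 2.2. The bids at a single history

We label the noise by history and visit number, as in the stack construction of [12]. Each word $\lambda$ then owns an independent copy $W_\lambda$ of $W=(\phi,w_1,w_2,\dots)$. If it is visited at times $t_1\le t_2\le\dots$, it produces the bids

$$A_k=\phi(t_k)+\sqrt{v(t_k)}\,w_k-\sum_{l<k}K(t_k,t_l)A_l.\tag{4}$$

We write $u(t)=\sum_{t_k\le t}A_k$.

Throughout we assume that on $[0,T]$ the kernels $C$ and $K$ are continuous (the latter for $s\le t$), that $\partial_sK$ is bounded, and that

$$v(t)>0,\qquad 0<a(t):=K(t,t)<2.\tag{5}$$

These conditions are natural for smooth decision noise. Differentiating (1), with $\mathcal R$ bounded, gives a linear Volterra equation for the response. It shows that $\partial_sK$ is bounded and that $a=\frac12\eta\langle\sigma'[q]\rangle$. So (5) holds if $0<\eta\sigma'<4$. The value of $\alpha$ plays no role.

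By the process *with mesh $h$* we mean (2) or (4) with the time arguments of $C$, $v$ and $K$ rounded down to multiples of $h$, where $T/h$ is an integer. The history is still strictly real, and the feedback still acts after every step.

**Lemma 1.** *For deterministic visit times the following hold, with constants that do not depend on these times.*

*(a) The variances of $u(t)$ and $A_k$ are bounded. So is the derivative of $u(t)$ with respect to a term $e_k$ added to (4). Pathwise, $\max|u|\le c\max_k(|\phi(t_k)|+|w_k|)$.*

*(b) There is $\gamma<1$ such that any two bids have equal signs with probability at most $\gamma$. The conditional probability $P$ of a positive bid, given the earlier signs, has $EP=\frac12$ and $EP^2\le\gamma/2$. Every sign pattern of $n$ bids has probability at least $c_n>0$.*

*(c) With a mesh, the sum $d$ of the signs of $n$ consecutive bids within one mesh interval satisfies $Ee^{zd}\le e^{cz^2n}$ for all real $z$.*

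The constants in (a) and (b) do not depend on the mesh. The proof is in appendix A.

### 2.3. Statement of the results

For a finite point process $\mathcal N$ of visit times, let $\Theta(\mathcal N)$ consist of those visits at which (4), with an independent $W$, gives a positive bid. A history has two predecessors, and each passes on the visits with the appropriate sign. This suggests

$$\mathcal N\overset{d}{=}\Theta(\mathcal N')+\Theta(\mathcal N''),\qquad E\,\mathcal N(dt)=dt,\tag{6}$$

where $\mathcal N'$ and $\mathcal N''$ are independent copies of $\mathcal N$, thinned independently.

**Theorem 1.** *Equation (6) has exactly one solution $\mu$, and exactly one solution $\mu_h$ with mesh $h$. These have no multiple points and have bounded correlation functions of every order. They are the limits of the iteration of (6) started from the Poisson process, and $\mu_h\to\mu$ weakly as $h\to0$.*

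**Theorem 2.** *Fix a mesh $h$ and any initial history, and let $\mathcal N_\lambda$ be the visit times of $\lambda$ in (2). As $N\to\infty$, the empirical law of the pairs $(\mathcal N_\lambda,W_\lambda)$ converges weakly, in probability, to $\mu_h\otimes\mathrm{law}(W)$. The kernels (3) converge to*

$$U(t,s)=\langle u(t)u(s)\rangle,\qquad\int\mathcal R(t,s)f(s)\,ds=\Big\langle\sum_kf(t_k)\frac{\partial u(t)}{\partial e_k}\Big\rangle,\tag{7}$$

*evaluated in (4) with visit times drawn from $\mu_h$ independently of $W$. As $h\to0$ these converge to the same expressions for $\mu$.*

It is not enough for Theorem 2 that the graph is locally a tree. A bias of order $M^{-1/2}$, common to all histories, would change the frequencies of words of length $M$ by factors of order one. Such a bias costs only of order $p/M$ in entropy. We must therefore show that the walk carries only $o(p/M)$ information about the $W_\lambda$ around the cycles of the graph.

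## 3. The recursion on the tree

### 3.1. Following a tagged visit

We need uniqueness in a class larger than (6). An *array* is a family of laws $\mu_x$, indexed by the vertices of the infinite rooted binary tree, with three properties:

- $\mu_x$ is the law of $\Theta(\mathcal N')+\Theta(\mathcal N'')$ for independent $\mathcal N'\sim\mu_{x0}$ and $\mathcal N''\sim\mu_{x1}$.
- All $\mu_x$ have the same mean measure $\rho$, of finite mass $|\rho|$.
- With $n$ the total number of points, every $x$ satisfies

$$\liminf_{k\to\infty}2^{-k}\sum_{|y|=k}E_{\mu_{xy}}\big[n\min(1,\gamma^kn)\big]=0.\tag{8}$$

A solution of (6) gives a constant array.

**Lemma 2.** *In every array, $E\,n(n-1)\le|\rho|^2/(2-2\gamma)$. If $\rho=dt$, there are no multiple points, and $\mu_x$ is the same law for all $x$ and all arrays.*

*Proof.* Weight each configuration at $x$ by $n$ and tag one of its points, as in the spine method of [13]. The tagged visit had a positive bid at one of the two children. This has probability $\frac12$ whatever the configuration there, so it introduces no further bias. Traced back $k$ levels, the visit therefore follows a uniformly random path. It starts in a tagged configuration of $\mu_{xy}$, and at each level it is joined by the thinned points of an independent sibling.

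Each companion follows the tagged visit for one step with probability at most $\gamma$. The sibling adds $|\rho|/2$ companions on average. If $S_0$ and $S_k$ count the companions at the start and the end, then $E[S_k|S_0]\le\gamma^kS_0+|\rho|/(2-2\gamma)$. By concavity,

$$E\min(S_k,R)\le E\min(\gamma^kS_0,R)+|\rho|/(2-2\gamma).$$

Let $k\to\infty$ along (8), and then $R\to\infty$. Since $ES_k=En(n-1)/|\rho|$, the first claim follows. Now let $\rho=dt$ and count only companions at the tagged time. The siblings add none, so there are no multiple points.

Let $\Pi_s$ be the law of the points before $s$, given a tagged point at $s$. Write $\mathcal N_{<t}$ for the points before $t$. Telescoping over the points gives, for bounded $\Phi$,

$$E\,\Phi(\mathcal N_{<t})=\Phi(\emptyset)+\int_0^tds\int\Pi_s(d\omega)\,[\Phi(\omega+\delta_s)-\Phi(\omega)].\tag{9}$$

Along the path of the tagged visit, the earlier points evolve by the Markov chain

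$$\omega\;\to\;\Theta_s(\omega)+\Theta(\mathcal N^{\rm sibling}_{<s}).\tag{10}$$

Here $\Theta_s(\omega)$ keeps the points whose bid has the same sign as that of an extra visit at $s$.

This chain forgets its initial state, by the usual drift and minorization argument [14]. Run two copies with the same sibling terms, and otherwise independently until they meet. Their total number of points $V$ obeys $E[V'|V]\le\gamma V+T$. If $V\le V_*=2T/(1-\gamma)$, Lemma 1(b) shows that $\Theta_s$ empties both with probability at least some $c_*>0$, and then they meet. With $\beta=c_*/2T$ there is therefore $\vartheta<1$ such that

$$E\big[(1+\beta V')1_{\rm not\ met}\big]\le1-c_*1_{V\le V_*}+\beta(\gamma V+T)\le\vartheta(1+\beta V).$$

Take two arrays with $\rho=dt$. Let $e(t)$ be the supremum of the total variation distances on $[0,t)$ between a law of the first and a law of the second. Replacing the $k$ sibling laws of one chain by those of the other costs at most $k\,e(s)$. Hence two laws $\Pi_s$ differ by at most $k\,e(s)+\vartheta^k(1+\beta EV_0)$, where $V_0$ is the initial value of $V$. By the first claim, $\int EV_0\,ds$ is bounded. So (9) gives

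$$e(t)\le2k\int_0^te(s)\,ds+c\,\vartheta^k\qquad\text{for all }k.$$

If $e(t_0)=0$, Gronwall's inequality gives $e(t)\le c\,\vartheta^ke^{2k(t-t_0)}$. Letting $k\to\infty$ shows that $e(t)=0$ for $t-t_0<\frac12\log(1/\vartheta)$. Finitely many such steps cover $[0,T]$. ∎

### 3.2. Proof of Theorem 1

Iterate (6) from the Poisson process. The mean measure stays $dt$. Let $b_m$ bound the $m$-point correlation function. For $m\ge2$, the probability that $m$ given bids are all positive is at most $\gamma/2$. One iteration therefore gives the new bound

$$\gamma b_m+\sum_{0<i<m}\binom mi b_ib_{m-i}.$$

By induction on $m$, these bounds are uniform in the number of iterations and in the mesh. The iterates are thus tight, and their limit points have mean $dt$.

The law of the signs in (4) consists of orthant probabilities of a nondegenerate Gaussian vector. Its covariance is continuous in the ordered times, away from mesh points, and converges as $h\to0$. So the map (6) is weakly continuous on laws with mean $dt$, and also jointly with $h\to0$.

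Given any subsequence of iteration numbers $j$, pass to a further one along which iterate $j-i$ converges for each $i$. Placing the $i$-th limit on level $i$ of the tree gives an array. By Lemma 2 all these limits are one law. It solves (6), is the only solution, and is the limit of the whole iteration. In the same way every limit point of $\mu_h$ solves (6) without mesh, and so equals $\mu$. ∎

## 4. The bid process for $N\to\infty$

### 4.1. Cutting the de Bruijn graph

Words are written with the oldest letter first. A *group of scale $r$* consists of the $2^r$ words that share their newest $M-r$ letters. We identify it with this shorter word.

A *butterfly of depth $D$* is specified by a word $z$ of length $M-D$. Its layer $j$ is $\{xzy:|x|=D-j,\ |y|=j\}$. Layers $0,\dots,D-1$ are its vertices, and layer $D$ is its exit. The walk enters through layer 0 and advances one layer per step. We keep $D$ fixed as $M\to\infty$.

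Divide $[0,T)$ into $B$ equal *windows* of length $\tau$, by any fixed refinement of the mesh. The *input* of a word is the vector of its numbers of visits in the windows. By (4), the input and $W_\lambda$ determine how many visits of each window go to either successor. The input of a word equals what its predecessors send, except for corrections $\pm1$ at the *end words*, where the walk stands at the $B+1$ window boundaries.

For a butterfly, let $Y_0$ be the inputs of layer 0 and $Y_D$ the counts sent to the exit. If it contains no end word, $Y_D$ is a function of $Y_0$ and of its own $W$'s. Let $Q(Y_D|Y_0)$ be the law of this function for fixed $Y_0$ and independent $W$'s.

Define the probability law $\nu_0(Y)=\prod_y[(y+1)(y+2)]^{-1}$, where $y$ runs over the entries of $Y$. For any probability law $\nu\ge\nu_0/2$, put

$$F=\log\frac{Q(Y_D|Y_0)}{\nu(Y_D)}\;\le\;\log2+2\sum_y\log(2+y).\tag{11}$$

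If the butterfly contains an end word, replace $Q$ by 1 in this definition.

We cut all cycles [15] by a random minimizer rule [16]. Let $H=\lfloor M/10\rfloor$ and $m=\lfloor M/2\rfloor$. The newest $2H+m$ letters of a word contain $2H+1$ subwords of length $m$. Call the word *regular* if these are distinct. Two given subwords coincide with probability $2^{-m}$, so only $O(M^2p^{1/2})$ words are irregular.

Rank all words of length $m$ at random, independently of the process. Call a regular word *marked* if its central subword has the lowest rank of the $2H+1$. This has probability $1/(2H+1)$. A butterfly is called regular if its layer 0 is regular, and a *slab* if its layer 0 is marked.

Two marked words cannot be within $H$ steps on a path, since each central subword would rank below the other. Hence slabs are disjoint. Let $\mathcal U$ be the set of words outside the slabs.

Let $r\le H$. Regularity and membership of $\mathcal U$ depend only on the newest $2H+m+D\le M-r$ letters, so they are properties of groups of scale $r$. On the groups in $\mathcal U$, keep only the de Bruijn edges that point to regular groups. *This graph has no cycle.* Indeed, a cycle would be a periodic sequence of regular words, and its lowest ranked subword would mark one of them. We fix an order of the groups that is compatible with these edges.

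Let $Z$ list the end words, the counts $Y_D$ of all slabs, and the inputs of the irregular words in $\mathcal U$. By induction along the order, the inputs of a group $g\subset\mathcal U$ are determined by $Z$ and the variables $W_{<g}$ of the earlier groups. Consequently $Z$ and $W_{\mathcal U}$ determine the $Y_0$ of every slab.

**Lemma 3.** *Let $\bar I$ be the mutual information $I(W_{\mathcal U};Z)$, averaged over the ranking. Let $f_M$ be $2^{-D}$ times the mean of $EF$ over the regular butterflies. Then*

$$\bar I\le\frac p{2H}\max(f_M,0)+o(p/M).$$

*Proof.* Fix $W_{\mathcal U}$ and a value $z$ of $Z$, and compute from them the $Y_0$ of every slab. If $Z=z$, each slab without end words must turn this $Y_0$ into the $Y_D$ listed in $z$. These events involve disjoint sets of $W$'s, none of them in $\mathcal U$. Hence $\mathrm{Prob}(Z=z|W_{\mathcal U})\le\prod Q(Y_D|Y_0)$, with the product over those slabs.

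For any probability law $\tilde\nu$,

$$I(W_{\mathcal U};Z)\le E\log[\mathrm{Prob}(Z|W_{\mathcal U})/\tilde\nu(Z)].$$

Take for $\tilde\nu$ the product of $\nu$ for the slabs, $\nu_0$ for the irregular inputs and the uniform law for the end words. This gives $I(W_{\mathcal U};Z)\le\sum_{\rm slabs}EF+O(M^3p^{1/2})$. There are at most $p2^{-D}$ regular butterflies, and each is a slab with probability $1/(2H+1)$. ∎

### 4.2. Consequences of the information bound

For $g\subset\mathcal U$ let $\iota_g=I(W_g;Z,W_{<g})$. Since the $W$'s are independent, the chain rule gives $\sum_g\iota_g=I(W_{\mathcal U};Z)$.

*Local independence.* Take $D=1$ and $\nu=\nu_0$. The counts have bounded mean when averaged over butterflies, so (11) gives $f_M\le c$ and $\bar I=O(p/M)$.

Consider a butterfly $\mathcal B$ of any fixed depth $k$, all of whose words are regular and in $\mathcal U$. At scale $k$ its layer 0 is a single group, which precedes the other groups that meet $\mathcal B$. The chain rule therefore gives

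$$I(W_{\mathcal B};Y_0)\le\sum_{g\text{ meets }\mathcal B}\iota_g.$$

The left side does not depend on the ranking. All but a vanishing fraction of butterflies have only regular words, and each of these lies in $\mathcal U$ with probability tending to one. Each group meets at most $k2^k$ butterflies. Summing, and using Pinsker's inequality, we obtain:

**(I)** *In a uniformly chosen butterfly of fixed depth, the $W$'s and the inputs $Y_0$ are asymptotically independent, for every choice of windows.*

*Uniformity of coarse words.* Return to general $D$ and $\nu$, and fix one window. Let $n_g$ be the number of visits to group $g$ in this window, and $d_g$ the sum of their signs. For fixed inputs and independent $W_g$, Lemma 1(c) implies $E\exp(c'd_g^2/n_g)\le2$ for some $c'>0$, with $0/0=0$.

The inputs of $g$ are determined by $(Z,W_{<g})$. So the variational inequality for relative entropy gives, in the true process,

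$$c'E[d_g^2/n_g]\le\iota_g+\log2.$$

For large $M$, each group lies in $\mathcal U$ with probability at least $\frac12$. Summing over the groups of scale $r\le H$ gives

$$\epsilon_r:=\frac1p\sum_gE\frac{d_g^2}{n_g}\le c\Big(\frac{\bar I}p+2^{-r}\Big).\tag{12}$$

By Cauchy–Schwarz, $\epsilon_r$ decreases with $r$. So $\epsilon_r\le\epsilon_H$ for $r>H$.

Let the window have $L$ steps. Define the entropy deficit of words of length $j$ by

$$\mathcal S_j=\sum_{|g|=j}\frac{n_g}L\log\frac{2^jn_g}L.$$

Up to two boundary terms, the words of length $j+1$ have counts $(n_g\pm d_g)/2$. A coin with mean $x$ has relative entropy at most $x^2$ with respect to a fair coin. Thus

$$\mathcal S_{j+1}\le\mathcal S_j+\frac1L\sum_{|g|=j}\frac{d_g^2}{n_g}+O(M/L).$$

Sum this from $\mathcal S_0=0$, and use (12) and Lemma 3. We obtain

$$E\,\mathcal S_{M-r}\le c\,\big[\max(f_M,0)+2^{-r}\big]+o(1),\tag{13}$$

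with $c$ independent of $D$, $\nu$ and $r$. It remains to make $f_M$ small.

### 4.3. The limiting tree

Choose a word uniformly and unfold its tree of predecessors, ordering the two children of each vertex at random. Every vertex is then a uniform word. The visit processes have bounded mean, so along a subsequence they converge jointly in law to a family $(\mathcal N_x)$.

Every subtree of this family has the same law, and $E\mathcal N_x(dt)\le dt$. By (I), applied to all refinements of the mesh, the levels between level $k$ and the root arise from level $k$ by the recursion in (6), with independent $W$'s. Here we use the sign symmetry of (4), and the fact that end words are met with vanishing probability.

Let $\mathcal G_k$ be generated by the levels $\ge k$, and let $\mathcal G=\bigcap_k\mathcal G_k$. Each bid is positive with probability $\frac12$. So $E[\mathcal N_x|\mathcal G_k]$ is the average of the processes on level $k$ below $x$. By reverse martingale convergence, these averages tend to $\rho_x=E[\mathcal N_x|\mathcal G]$.

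We have $\rho_x=\frac12(\rho_{x0}+\rho_{x1})$, and all three have the same law. Strict convexity of $\sqrt{1+y^2}$, applied to the mass of each window, forces them to be equal. So all $\rho_x$ equal one random measure $\rho$.

Vertices on one level are independent given any deeper $\mathcal G_k$, hence also given $\mathcal G$. Their conditional laws satisfy (8) almost surely, by Fatou's lemma, because the expectation of that expression is $E[n\min(1,\gamma^kn)]\to0$. They thus form an array, and Lemma 2 gives

$$E[n^2|\mathcal G]\le c\,(1+|\rho|^2).\tag{14}$$

**Lemma 4.** *Let $Y_0$ be the counts on level $D$ of this tree, and let $Y_D$ be drawn from $Q(\cdot|Y_0)$. Then $2^{-D}I(Y_0;Y_D)\to0$ as $D\to\infty$.*

The proof is in appendix B. The ordering of children is immaterial here, since an automorphism of the tree extends to an automorphism of the butterfly that fixes its exit.

### 4.4. Convergence of the empirical law

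Let $\nu$ be the average of $\nu_0$ and the law of $Y_D$ in Lemma 4. By (I), the pair $(Y_0,Y_D)$ of a random regular butterfly converges in law, along our subsequence, to the pair in that lemma. The upper bound in (11) is uniformly integrable, since the counts have bounded mean. Hence

$$\limsup f_M\le2^{-D}\,[I(Y_0;Y_D)+\log2].$$

Insert this in (13) and let $D\to\infty$. We find $\limsup E\,\mathcal S_{M-r}\le c\,2^{-r}$.

Level $r$ of the tree is a uniformly chosen group of scale $r$. By Pinsker's inequality, the average over this level of the number of visits in a window is within $c\,2^{-r/2}$ of $\tau$ in $L^1$. Letting $r\to\infty$ shows that $\rho$ gives mass $\tau$ to each window. The refinement was arbitrary, so $\rho=dt$ almost surely.

By Lemma 2, all the conditional laws equal $\mu_h$. Together with (I), this shows that the $2^r$ pairs $(\mathcal N_\lambda,W_\lambda)$ in a random group are asymptotically independent, with law $\mu_h\otimes\mathrm{law}(W)$. The limit does not depend on the subsequence.

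The average of a bounded continuous function over all words is the mean of its group averages. Its $L^1$ distance from the limiting value is thus at most $c\,2^{-r/2}+o(1)$, for every $r$. This proves the first part of Theorem 2.

## 5. The resulting theory

### 5.1. The kernels $\mathcal R$ and $U$

The variable $\sup_k|w_k|/\sqrt{\log(2+k)}$ has all moments, and a random word has a bounded mean number of visits. The pathwise bound in Lemma 1(a) therefore bounds all moments of $u_\lambda(t)$ for a random word, uniformly in $N$. Convergence of $U$ follows.

For $\mathcal R$, note that $A_e(\ell)$ enters (2) only through $A_e(\ell)+\sqrt v\,w_\ell$. Differentiating the Gaussian density of $w_\ell$ turns the second expression in (3) into

$$\frac1p\sum_\lambda\langle u_\lambda(t)X_\lambda\rangle,\qquad X_\lambda=\sum_k\frac{f(t_k)\,w_k}{\sqrt{v(t_k)}},$$

with the sum over the visits of $\lambda$. This identity includes all effects of $A_e$ on later histories.

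The sum $X_\lambda$ is a martingale, with bounded second moment for a random word. So the product is uniformly integrable, and we may pass to the limit. There the visit times are independent of the $w_k$, and Gaussian integration by parts gives (7). In particular, the indirect response through the history string, which is neglected in [7], vanishes.

For given visit times, the two expressions in (7) are bounded by $c$ and $cn$, by Lemma 1(a). They are continuous at almost every configuration. Theorem 1 then gives their convergence as $h\to0$. This completes the proof of Theorem 2. ∎

### 5.2. Summary and interpretation

The theory now consists of the effective agent (1), the effective history (4) and (6), and the relations (7). It contains neither $N$ nor $M$.

- **What real and fake histories share.** Equations (1), (4) and (7) are the same for both. Histories drawn independently at each step correspond to Poissonian visit times.
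- **Where they differ.** Real histories replace the Poisson law by $\mu$. By Theorem 1, iterating (6) leads from the one to the other.
- **Causality.** Equation (9) evolves $\mu$ forward in time. In it, $\Pi_s$ is the stationary law of the chain (10), which involves the visits only before time $s$.

## 6. The statistics of recurring histories

### 6.1. The pair correlation

The correlation functions $\Delta_k$ of $\mu$ are the $N=\infty$ counterparts of the history statistics $\Delta_k$ of [7]. Two visits at times $t$ and $s$ come either from different predecessors, or from the same one with equal signs. Hence $\Delta_2=\frac12+\frac12(1+\Gamma)\Delta_2$, that is,

$$\Delta_2(t,s)=\frac1{1-\Gamma(t,s)},\qquad\Gamma(t,s)=\frac2\pi\big\langle\arcsin\mathrm{corr}(A_t,A_s)\big\rangle_{t,s}.\tag{15}$$

The correlation coefficient is that of the Gaussian bids (4) at fixed visit times. The average is over $\mu$, conditioned on visits at $t$ and $s$. This is the exact dynamical counterpart of the estimate $1/(1-\epsilon^2)$ for the second moment of the frequencies under fixed biases $\pm\epsilon$ in [5].

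### 6.2. Early times

Let $C_0=\langle\sigma[q(0)]^2\rangle$ and $a=\frac12\eta\langle\sigma'[q(0)]\rangle$. Since $\Delta_3$ is bounded, third visits before time $t$ have probability $O(t^3)$.

A first bid always has variance 1. As $t\to0$, a second bid has variance $1-a(1+C_0)+a^2$, and covariance $\frac12(1+C_0)-a$ with the first. By (15), the probability of two visits is $\frac12\Delta_*t^2+o(t^2)$, where

$$\Delta_*=\Big[1-\frac2\pi\arctan\frac{1+C_0-2a}{\sqrt{(1-C_0)(3+C_0)}}\Big]^{-1}.$$

The volatility integrated up to time $t$ is therefore

$$\Big\langle\sum_{t_k\le t}A_k^2\Big\rangle=t+\tfrac12\,a\,(a-1-C_0)\,\Delta_*\,t^2+o(t^2).\tag{16}$$

Fake histories give (16) with $\Delta_*=1$. For $C_0=0$, the true factor falls from $3/2$ to $3/5$ as $a$ grows from 0 to 2, and equals 1 only at $a=\frac12$. None of this depends on $\alpha$. Real and fake histories thus have different dynamics on both sides of the phase transition.

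### 6.3. Fast learning

The short-correlation ansatz of [7] replaces $\Delta_k$ by the $k$-th moment of a frequency distribution. This treats the visits as a Poisson process with a random rate, which forces $\Delta_2\ge1$.

**Proposition 3.** *Let $a(t)\ge1$ for some $t<T$, and let $n_\tau$ be the number of visits in $[t,t+\tau]$ under $\mu$. Then*

$$\limsup_{\tau\to0}\tau^{-2}E\,n_\tau(n_\tau-1)<1.$$

*Proof.* By (6), $En_\tau(n_\tau-1)$ equals $\tau^2/2$ plus the mean number of ordered pairs in the interval with equal signs. For consecutive visits at the same time $t$, (4) gives

$$A_{k+1}=(1-a)A_k+\sqrt v\,(w_{k+1}-w_k).$$

Their covariance is $(1-a)\mathrm{Var}A_k-v\le-v$. By Lemma 1(a), their signs agree with probability at most $\frac12-2\kappa$, for some $\kappa>0$.

By continuity, the bound $\frac12-\kappa$ holds for small $\tau$ for all consecutive pairs preceded by at most $R$ visits. Since $\Delta_3$ is bounded, the other pairs contribute at most $c(\tau^3+\tau^2/R)$. Letting $\tau\to0$ and then $R\to\infty$ bounds the limit superior by $1/(1+2\kappa)$. ∎

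Whenever $2\le\eta\langle\sigma'\rangle<4$, a history that has just occurred is thus less likely than average to recur soon. No distribution of frequencies can reproduce this. The mechanism is a noisy version of that in completely antipersistent sequences [17]: the agents overcorrect, and send the walk out through the other exit.

## 7. Discussion

We have reduced the effective bid process with strictly real histories to one equation for the visit times of a single history, and shown that this equation has a unique solution. The history statistics, which [7] leaves undetermined outside ergodic stationary states, are thereby fixed at all finite times. No ansatz on correlation times and no expansion is used.

The result has the following limits.

- Equations (1)–(3) are taken from the generating functional analysis of [7]. We have not derived them rigorously from the microscopic game.
- We take $N\to\infty$ before $h\to0$, and have not shown that the two limits commute. The mesh is what keeps the entropy of the cut in section 4.1 of order $p/M$.
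- Uniqueness is proved for the bid process at given $C$ and $G$, not for the coupled system of agent and history.
- Condition (5) excludes deterministic decisions and very large learning rates.
- Our estimates are not uniform in $T$. The stationary state, and the effect of (15) on the persistent order parameters, remain to be extracted from (6).

## Appendix A. Estimates for a single history

We prove Lemma 1. A mesh only replaces the visit times by rounded ones, so (a) and (b) need no separate treatment for it.

(a) Put $u_k=A_1+\dots+A_k$ and insert $K(t,t_l)=a(t)-\int_{t_l}^t\partial_sK(t,s)\,ds$ in (4). This gives

$$u_k=[1-a(t_k)]\,u_{k-1}+\phi(t_k)+\sqrt{v(t_k)}\,w_k+\int_0^{t_k}\partial_sK(t_k,s)\,u(s)\,ds.$$

By (5), $|1-a|\le\vartheta_0<1$. The maximum $u^*(t)$ of $|u_k|$ over $t_k\le t$ therefore satisfies

$$(1-\vartheta_0)\,u^*(t)\le\max_k\big|\phi(t_k)+\sqrt{v(t_k)}\,w_k\big|+c\int_0^tu^*(s)\,ds.$$

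Gronwall's inequality gives the pathwise bound. The same argument applies to the $L^2$ norms of the $u_k$ and to their derivatives with respect to $e_l$.

(b) The bid $A_k$ has bounded variance, and contains the fresh term $\sqrt v\,w_k$ with $v$ bounded below. Its correlation with any earlier bid is thus bounded away from 1. So is its correlation with the bid $A_k'$ obtained by redrawing $w_k$. Centred Gaussians have equal signs with probability $\frac12+\pi^{-1}\arcsin(\mathrm{corr})$, which gives $\gamma$.

Symmetry gives $EP=\frac12$, and Jensen's inequality gives $EP^2\le\mathrm{Prob}(A_k>0,A_k'>0)\le\gamma/2$. The covariance matrix of $n$ bids has bounded entries and determinant at least $(\min v)^n$. Its eigenvalues are therefore bounded above and below in terms of $n$, which gives $c_n$.

(c) Within a mesh interval, $a$ and $v$ are constant. Write $A_k=\bar A_k+\sqrt v\,w_k$, counting from the first of the $n$ bids. Then $\bar A_{k+1}=(1-a)\bar A_k-a\sqrt v\,w_k$. The initial value $\bar A_1$ is Gaussian, has bounded variance, and is independent of these $w_k$. Since $|1-a|<1$, the covariance matrix of $(\bar A_k)$ has bounded operator norm. Now

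$$d=\sum_k\Big[\mathrm{sgn}A_k-\mathrm{Erf}\frac{\bar A_k}{\sqrt{2v}}\Big]+\sum_k\mathrm{Erf}\frac{\bar A_k}{\sqrt{2v}}.$$

The first sum is a martingale with bounded increments. The second is an odd function of standard Gaussians with Lipschitz constant $c\sqrt n$. Azuma's inequality, Gaussian concentration and Cauchy–Schwarz give the claim. ∎

## Appendix B. Loss of information in a butterfly

We prove Lemma 4. Fix $R$ and $\varepsilon$. If $|\rho|\le R$, let $\hat\rho$ be the vector of window masses of $\rho$, rounded down to multiples of $\varepsilon$. Otherwise let $\hat\rho=\infty$. As $\hat\rho$ takes finitely many values,

$$I(Y_0;Y_D)\le c_{R,\varepsilon}+I(Y_0;Y_D|\hat\rho).$$

The event $\hat\rho=\infty$ contributes at most $E[-\log\nu_0(Y_D);|\rho|>R]$. By Jensen's inequality this is at most $2^{D+1}B\,E[\log(2+|\rho|);|\rho|>R]$. From now on we condition on a finite value of $\hat\rho$.

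**Arrival rates.** Give each incoming visit an independent uniform time in its window. At that time, route it through the whole butterfly. This does not change the law of $Y_D$, since each vertex reacts only to its counts.

Let $\Lambda_y(s)$ be the arrival rate at $y$, given $\mathcal G$, $Y_0$ and all routes before time $s$. Let $\bar s$ be the end of the window containing $s$. In layer 0, the rate is the number of visits of this window still waiting, divided by $\bar s-s$. Given $\mathcal G$, these rates are independent. Their mean is $\bar\rho=\rho(\text{window})/\tau$, and by (14) their second moment is at most $c_R/(\bar s-s)$.

In later layers $\Lambda_y=\sum_{x\to y}P_{xy}\Lambda_x$. Here $P_{xy}$ is the probability that $x$ sends a visit at time $s$ to $y$, given its earlier visits and signs.

The two predecessors of $y$ have disjoint sets of ancestors. Suppose that $X_x$ depends only on what is upstream of $x$, and has mean $\bar X$ given $\mathcal G$. By Lemma 1(b), $X_y=\sum_xP_{xy}X_x$ also has mean $\bar X$, and

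$$E[X_y^2|\mathcal G]\le\gamma\max_xE[X_x^2|\mathcal G]+\tfrac12\bar X^2.\tag{B.1}$$

Hence $E[\Lambda_y^2|\mathcal G]\le c_R/(\bar s-s)$ in every layer, with a new constant.

For $x$ in layer $i$ and $y$ in layer $i+k$, let $P(x,y)$ be the product of the one-step probabilities along the path from $x$ to $y$. Applying (B.1) $k$ times with $\bar X=0$ gives

$$E\Big[\Big(\Lambda_y-\bar\rho\sum_xP(x,y)\Big)^2\Big|\mathcal G\Big]\le\frac{c_R\gamma^k}{\bar s-s}.$$

**A rate that uses only the past.** Split the windows into intervals $[t,t+\delta)$. For $s$ in such an interval, define $\tilde\Lambda_y(s)$ from $\bar\rho\sum_xP(x,y)$ by two changes: replace $\rho$ by $\hat\rho$, and ignore all visits after $t$.

Ignoring these visits matters only if one of fewer than $2^{k+1}$ vertices is visited in $[t,s)$. This has probability at most $2^{k+1}R\delta/\tau$. Since $\sum_xP(x,y)\le2^k$, we obtain

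$$\|\Lambda_y(s)-\tilde\Lambda_y(s)\|_2\le\varsigma(s):=\frac{c_R\gamma^{k/2}}{\sqrt{\bar s-s}}+c_{R,k}(\varepsilon+\sqrt\delta).$$

The rate $\tilde\Lambda$ depends only on $\hat\rho$ and on the record $\mathcal H$ of arrivals in layers $i,\dots,i+k$ before $t$.

**Trading time against depth.** Let $J(i,t)$ be the mutual information between $Y_0$ and the arrivals in layer $i$ before $t$. The record $\mathcal H$ is produced from these arrivals by independent $W$'s, so $I(Y_0;\mathcal H)=J(i,t)$. By the chain rule,

$$J(i+k,t+\delta)\le J(i,t)+I\big(Y_0;\text{arrivals in layer }i+k\text{ during }[t,t+\delta)\,\big|\,\mathcal H\big).$$

The last term is at most the mean relative entropy of these arrivals, given $Y_0$ and $\mathcal H$, with respect to any law that depends only on $\mathcal H$. We choose Poisson processes with rates $\Lambda'=\tilde\Lambda+\varsigma$. The likelihood ratio formula for point processes [18] and convexity bound this relative entropy by

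$$\sum_y\int_t^{t+\delta}E\Big[\Lambda_y\log\frac{\Lambda_y}{\Lambda'_y}-\Lambda_y+\Lambda'_y\Big]ds\le\sum_y\int_t^{t+\delta}E\frac{(\Lambda_y-\Lambda'_y)^2}{\Lambda'_y}\,ds\le4\cdot2^D\int_t^{t+\delta}\varsigma\,ds.$$

Start from $J(0,0)=0$ and apply this $T/\delta$ times. Further layers can only lose information. So for $D\ge kT/\delta$,

$$2^{-D}I(Y_0;Y_D)\le2^{-D}c_{R,\varepsilon}+2B\,E[\log(2+|\rho|);|\rho|>R]+4\int_0^T\varsigma(s)\,ds.$$

The singularities of $\varsigma$ are integrable. Let $D\to\infty$, then $\varepsilon,\delta\to0$, then $k\to\infty$, and finally $R\to\infty$. ∎
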